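\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P^2}

\title{One winding number for curves in $\mathbb{R}P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson extended the Fabricius-Bjerre formula to closed curves with cusps in $\RP$. We give a short, self-contained proof. The terms of the formula count the zeros of one explicit vector field, defined up to sign on a torus, and the formula says that their indices add up to zero. We also derive the dual formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a generic closed plane curve with $C$ crossings, $I$ inflection points and $U$ cusps. Among the lines that support $K$ locally at two points, suppose that $T_1$ have both arcs on one side and $T_2$ have them on opposite sides. Fabricius-Bjerre proved, first for $U=0$ \cite{FB1} and then in general \cite{FB2}, that
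$$T_1-T_2=C+(1/2)I+U.$$
He moved a tangent line around $K$ and recorded the jumps in the number of points of $K$ on each of its halves. Halpern \cite{H} obtained the formula for immersed curves from the zeros of a vector field on pairs of points, and Banchoff \cite{B} treated polygons. Weiner \cite{W} found a spherical version, and Ferrand \cite{F} connected these formulas with Arnold's invariants. In $\RP$ there is a formula of Pignoni \cite{P} that uses a base point, and one of Blomme \cite{Bl} that uses a line at infinity. Thompson's formula \cite{T} uses only the round metric, which contributes a new term counting \emph{antipodal pairs}.

The only earlier proof of Thompson's formula that we know is her own, which follows the moving tangent. It finds the jump at an antipodal pair and takes the other jumps from \cite{FB2}. Written out in full, it has to treat double tangents, tangents through a cusp and lines through two cusps, each in its several positions. It also needs a device at the cusps themselves, where the half-tangents are undefined and the curve is altered by a small bump.

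Here we read the whole formula off the field
$$\bigl(\det(x,y,x'),\ (x\cdot y)\det(x,y,y')\bigr),$$
where $x$ and $y$ run independently over a lift of $K$ to the unit sphere. The proof consists of three $2\times2$ Jacobians and one Taylor expansion. The types of double supporting geodesics and of antipodal pairs are the signs of the Jacobians, so no positions have to be listed. The curve is not altered, and the planar formula is not assumed.

The idea of summing indices over pairs of points is Halpern's, and the two determinants are the spherical form of his field. We add two things. The factor $x\cdot y$ makes the field well defined up to sign for a projective curve, and the extra zeros it creates are exactly the antipodal pairs. And since we let the velocity vanish at a cusp, geodesics through cusps are covered by the same calculations as tangent geodesics.

Section~2 contains the statement and the complete proof. Section~3 works out how duality acts on the terms, and Section~4 deduces Thompson's dual formula.

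\section{An index proof of the formula in $\RP$}

Give $\RP$ the metric of the unit sphere $S^2$, and write $[u,v,w]$ for $\det(u,v,w)$. A closed curve $K$ in $\RP$ lifts to a smooth map $\gamma\colon\R\to S^2$ with $\gamma(s+\pi)=\pm\gamma(s)$. We allow cusps of type~1, whose two branches are separated by the tangent geodesic. The velocity $\gamma'$ vanishes at the cusps and nowhere else.

\medskip\noindent{\bf Definitions}\quad
For $p$ on $K$, write $\tau_p$ for the tangent geodesic and $c_p$ for the center of curvature; at a cusp $c_p=p$. The points at distance $\pi/2$ from $c_p$ form a geodesic $Y_p$.

A geodesic through $p$ \emph{supports} $K$ at $p$ if it is $\tau_p$ or if $p$ is a cusp.

A \emph{double supporting geodesic} supports $K$ at two distinct points. It has type~1 if the arcs of $K$ at these points lie on the same side of the shorter segment between them, and type~2 otherwise.

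An ordered pair $(p,q)$ of points of $K$ is an \emph{antipodal pair} if they are $\pi/2$ apart and the geodesic $pq$ supports $K$ at $p$. The geodesics $pq$ and $Y_p$ then meet at $q$ and cut $\RP$ into two regions. Let $R_1$ be the region containing $c_p$ or, if $p$ is a cusp, the region containing the two branches at $p$. Let $R_2$ be the other; it is empty if $p$ is an inflection point. The pair has type~$i$ if $\tau_q-q$ lies in $R_i$.

Write $T_i$ and $A_i$ for the numbers of double supporting geodesics and antipodal pairs of type~$i$. Write $C$, $I$ and $U$ for the numbers of crossings, inflection points and cusps. Crossings and double supporting geodesics are counted once for each unordered pair of branches. In \cite{T} the number $C$ appears as $C_1+C_2$; we need this splitting only in Section~3.

Antipodal pairs that begin at a cusp enter \cite[Section~3]{T} through the bump and its dual, and the definition above makes them explicit. They have to be counted. A noncontractible curve with a single cusp $p$ meets $Y_p$ an odd number of times, so omitting them would change the formula by a half-integer.

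\medskip\noindent{\bf Definition}\quad
We call $K$ \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] Inflection points and cusps are ordinary. That is, wherever $[\gamma,\gamma',\gamma'']=0$, either $[\gamma,\gamma',\gamma''']\ne0$ (an inflection point), or $\gamma'=0$ and $[\gamma,\gamma'',\gamma''']\ne0$ (a cusp).
\item[(G2)] Crossings are transverse and do not occur at cusps.
\item[(G3)] The two points of a double supporting geodesic are not $\pi/2$ apart. If one of them is an inflection point or a cusp, the geodesic is not the tangent there.
\item[(G4)] For an antipodal pair $(p,q)$ we have $\tau_q\ne Y_p$, and $q\notin\tau_p$ if $p$ is a cusp.
\end{enumerate}
Conditions (G3) and (G4) ensure that the types are defined.

\begin{theorem}[Thompson]\label{main}
For a generic closed curve $K$ in $\RP$ with type~1 cusps,
$$T_1-T_2=C+(1/2)I+U-(1/2)A_1+(1/2)A_2 .$$
\end{theorem}

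\begin{proof}
Put $x=\gamma(s)$ and $y=\gamma(t)$, and let $p$ and $q$ be their images on $K$. Define
$$f=[x,y,x'],\qquad g=[x,y,y'],\qquad h=x\cdot y,\qquad
V(s,t)=\frac{(f,\ hg)}{\sin^2(t-s)} .$$
Replacing the function $x$ by $-x$, or $y$ by $-y$, changes $V$ at most by a sign. Taylor's formula gives $f=-\frac12(t-s)^2[x,x',x'']+O((t-s)^3)$, and $g(s,t)=-f(t,s)$. So $V$ is smooth on all of $\R^2$, and
\begin{equation}\label{diag}
V(s,s)=\tfrac12[x,x',x'']\,(-1,1).
\end{equation}

The closed form $d\arg V$ does not see the sign of $V$. It is therefore defined on the torus $(\R/\pi\mathbb Z)^2$, away from the zeros of $V$. We shall find that the zeros are isolated. By Stokes' theorem, \emph{their indices add up to zero}. It remains to list them.

Off the diagonal of the torus, $V$ vanishes when $f=g=0$ or $f=h=0$. For $p\ne q$, the equation $f=0$ says that $pq$ supports $K$ at $p$, and $g=0$ says the same at $q$. So the zeros are the crossings, the double supporting geodesics and the antipodal pairs. At each of them we may take $h\ge0$, by changing the sign of $y$. The index is the sign of the Jacobian $J$ of $(f,hg)$, provided $J\neq0$, and we have
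$$f_s=[x,y,x''],\qquad f_t=[x,y',x'],\qquad g_s=[x',y,y'],\qquad g_t=[x,y,y''].$$

\smallskip\noindent\emph{1. Crossings.}
Here $y=x$, so $f_s=g_t=0$ and $J=-[x,x',y']^2$. By (G2) the index is $-1$.

\smallskip\noindent\emph{2. Double supporting geodesics.}
Here $x,y,x',y'$ lie in one plane, so $f_t=g_s=0$ and
$$J=h\,[x,y,x'']\,[x,y,y''].$$
No factor vanishes, by (G3). As $h>0$, the shorter segment from $p$ to $q$ lifts to an arc from $x$ to $y$. The signs of the two determinants tell on which side of this arc the curve lies near $x$ and near $y$. So the index is $+1$ for type~1 and $-1$ for type~2.

\smallskip\noindent\emph{3. Antipodal pairs.}
Here $x$, $y$ and $m=x\times y$ are orthonormal, and $x'=\lambda y$, with $\lambda=0$ exactly when $p$ is a cusp. Since $x\cdot x''=-\lambda^2$,
$$c:=y\times x''=f_s\,x+\lambda^2m .$$
This vector represents $c_p$: if $\lambda\ne0$ it is normal to the osculating plane, and if $\lambda=0$ it is a multiple of $x$, nonzero by (G4). From $g=m\cdot y'$, $f_t=-\lambda g$, $h_s=\lambda$ and $h_t=x\cdot y'$ we get
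\begin{equation}\label{anti}
J=g\,(f_sh_t-f_th_s)=(m\cdot y')(c\cdot y'),
\end{equation}
which is nonzero by (G3) and (G4). The quadratic form $Q(v)=(m\cdot v)(c\cdot v)$ vanishes on $pq\cup Y_p$, and its sign distinguishes the two regions. It is positive on $R_1$, because $Q(c)=\lambda^2|c|^2$ and, at a cusp, $Q(x+\varepsilon x'')=\varepsilon f_s^2$. On $\tau_q-q$ it has the sign of $Q(y')=J$. So the index is $+1$ for type~1 and $-1$ for type~2.

\smallskip\noindent\emph{4. The diagonal.}
By \eqref{diag}, the zeros here are the inflection points and the cusps. Put one of them at $s=0$, and let $k=1$ for an inflection point and $k=2$ for a cusp. By (G1) the vectors $\gamma(0)$, $\gamma^{(k)}(0)/k!$, $\gamma'''(0)/6$ form a basis, in which the coordinates of $\gamma(s)$ have leading terms $1$, $s^k$, $s^3$. Up to a nonzero constant, the leading part of $g$ is then
$$3t^2(t^k-s^k)-kt^{k-1}(t^3-s^3)=
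\begin{cases}(t-s)^2(s+2t)&\text{if }k=1,\\ (t-s)^2(t^2+2st)&\text{if }k=2.\end{cases}$$
Since $f(s,t)=-g(t,s)$ and $h(0,0)=1$, the leading part of $V$ is the same constant times
$$(-2s-t,\ s+2t)\qquad\text{or}\qquad(-s^2-2st,\ t^2+2st).$$
The first field has determinant $-3$. The orientation-preserving map $(u,v)\mapsto(u+v,v-u)$ takes the second, at $(s,t)=(\cos\theta,\sin\theta)$, to $(-\cos2\theta,\ 1+2\sin2\theta)$, which goes twice clockwise around the origin. Both fields are homogeneous and vanish only at the origin, so the zero of $V$ is isolated and has the index of its leading part. This is $-1$ at an inflection point and $-2$ at a cusp.

\smallskip
Each crossing and each double supporting geodesic gives two zeros, $(s,t)$ and $(t,s)$. Each of the other features gives one. Adding the indices,
$$-2C+2(T_1-T_2)+(A_1-A_2)-I-2U=0 .\qedhere$$
\end{proof}

\noindent{\bf Remark}\quad
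Condition (G1) is customary, but it is not written into the list of conditions in \cite{T}, so we note that flatter points have the same indices. Suppose only that $\gamma'=ae$ with $e$ a smooth unit vector, and that $a$ and $b=[\gamma,e,e']$ have isolated zeros, none in common, and change sign at each.

In cases 2 and 3, with a cusp at $s_0$, we have $f=a(s)[x,y,e]$. Deforming the factor $a(s)$ linearly to the function $\pm(s-s_0)$ of the same sign creates no zeros, and likewise for $g$. The calculations then hold with $\pm e$ in place of the second derivative at the cusp.

In case 4, pass to an affine chart, which multiplies $f$ and $g$ by nonvanishing factors of the same sign. With suitable axes the velocity is $(\alpha,\alpha\mu)$, where $\mu(0)=0$ and $\alpha,\mu'$ have the same signs as for the model curve $(s^k,s^3)$. Deform $\alpha$ and $\mu$ linearly to those of the model. At every stage $\alpha^2\mu'$ vanishes only at $0$, and one coordinate is strictly monotone, so there are no new diagonal zeros and no crossings. By Rolle's theorem, a line supporting the arc twice would give three zeros of a function $\alpha\,(r_1+r_2\mu)$ with constants $(r_1,r_2)\ne(0,0)$. Such a function has at most two. So no other zero appears, and the index is that of the model.

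\section{Duality and types}

Let $K$ satisfy (G1). Choose a smooth unit tangent vector $e$ along $\gamma$ and put $n=\gamma\times e$. Then
\begin{equation}\label{frame}
\gamma'=ae,\qquad e'=-a\gamma+bn,\qquad n'=-be
\end{equation}
for smooth functions $a$ and $b$. Condition (G1) says that their zeros are simple and distinct. The zeros of $a$ are the cusps and those of $b$ are the inflection points. The \emph{dual curve} $K'$ is the curve with lift $n$. We write $p'$ for its point corresponding to $p$, which is the pole of $\tau_p$. The following notions come from \cite{T}.

\medskip\noindent{\bf Definitions}\quad
Form $\overline K$ from $K$ by adding $\tau_p$ for each inflection point $p$. The contact at $p$ does not count as a crossing. Along $\tau_p-p$ we regard the added geodesic as having center of curvature $p'$, and as bending slightly in the normal direction that, near $p$, points away from $K$.

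At a crossing of $\overline K$ the tangents form two acute angles, and each branch bends into one of them. The crossing has type~1 if the branches bend into different acute angles, and type~2 otherwise.

For $z$ on $\overline K$ let $\nu_z$ be the normal geodesic. Let $\nu_z^+$ be the segment of it that leaves $z$ in the direction of bending and ends at $c_z$; at a cusp this is a single point. A \emph{normal-tangent pair} consists of $z$ on $\overline K$ and $q$ on $K$ with $\nu_z=\tau_q$. It has type~2 if $q\in\nu_z^+$, and type~1 otherwise.

Write $C_i$ and $N_i$ for the numbers of crossings of $\overline K$ and of normal-tangent pairs of type~$i$. Write $D$ for the number of geodesics tangent to $K$ at two points.

\medskip
From now on we require $K'$ to be generic as well. By the correspondences below, this asks three things of $K$. Two branches with a common tangent geodesic touch it at distinct points, which are not inflection points. Crossings of $\overline K$ are not perpendicular and do not occur at cusps or inflection points. In a normal-tangent pair, $z$ is not an inflection point and $q\ne c_z$.

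The next statement is from \cite[Section~3]{T}. We supply a proof by calculation.

\begin{prop}\label{dict}
The curve $K'$ has $I$ cusps, $U$ inflection points and $D$ crossings. For $i=1,2$ it has $C_i$ double supporting geodesics and $N_i$ antipodal pairs of type~$i$.
\end{prop}

\begin{proof}
The substitution $(\gamma,n,a,b)\mapsto(n,\gamma,-b,-a)$ preserves \eqref{frame}, so cusps and inflection points are exchanged. A crossing $p'=q'$ of $K'$ means that $\tau_p=\tau_q$.

Let $z$ be a unit vector. The geodesic $z^\perp$ supports $K'$ at $p'$ when $z\cdot n=z\cdot n'=0$. If $b\ne0$ this says that $z$ represents $p$, and if $b=0$ it says that $z$ lies on $\tau_p$. So the supporting geodesics of $K'$ correspond to the points of $\overline K$. Moreover,
\begin{equation}\label{bend}
\overline K\text{ bends at }z\text{ towards }(z\cdot n'')\,n,
\qquad\text{and}\qquad c_z\cdot n''=0 .
\end{equation}
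To see this, use $n''=ab\gamma-b'e-b^2n$. On $K$ we have $n\cdot\gamma''=ab=\gamma\cdot n''$, and $c_z$ is represented by $b\gamma+an$. On an added geodesic $c_z=n$ and $z\cdot n''=-b'(z\cdot e)$, whereas for $v$ on $K$ near $p$ the sign of $v\cdot n$ is that of $b'(v\cdot e)$.

A double supporting geodesic $z^\perp$ of $K'$ is thus a crossing $z$ of $\overline K$. Choose local lifts $n_1,n_2$ of the two arcs of $K'$ with $n_1\cdot n_2>0$. The acute angles at $z$ are the sectors where $(n_1\cdot v,\ n_2\cdot v)$ has signs $(+,-)$ and $(-,+)$. By \eqref{bend}, the branches bend into different ones exactly when $z\cdot n_1''$ and $z\cdot n_2''$ have the same sign. This is also the condition for the two arcs to lie on the same side of $z^\perp$, so the types agree.

An antipodal pair $(p',q')$ of $K'$, on the geodesic $z^\perp$, is an orthonormal triple $z,n(s),n(t)$ such that $z^\perp$ supports $K'$ at $p'$. As $\nu_z$ is spanned by $z$ and $n(s)$, this means that $\nu_z=n(t)^\perp=\tau_q$. Apply \eqref{anti} with $x=n(s)$ and $y=n(t)$. Since $y\times y'=b(t)\gamma(t)$, it gives
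$$J=-b(t)^2P(\gamma(t)),\qquad\text{where } P(v)=(n(s)\cdot v)(n''(s)\cdot v).$$
If $z$ is not a cusp, then by \eqref{bend} the form $P$ changes sign on $\nu_z$ at $z$ and $c_z$, and is positive inside $\nu_z^+$. If $z$ is a cusp, then $P=-b(s)^2(n(s)\cdot v)^2$ on $\nu_z$. In both cases $J>0$ exactly when $q\notin\nu_z^+$, so the types agree.
\end{proof}

\section{The dual formula, with consequences}

\begin{theorem}[Thompson]\label{dual}
If $K$ and its dual are generic, then
$$C_1-C_2=D+(1/2)U+I-(1/2)N_1+(1/2)N_2 .$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} to $K'$ and translate by Proposition~\ref{dict}.
\end{proof}

In \cite{T} the term $D$ is written $T_1+T_2$. In this formula that sum must be read as counting double tangents only, since the other double supporting geodesics are not dual to crossings of $K'$. For a curve without cusps there is no difference, and adding and subtracting the two formulas gives the corollary drawn in \cite{T}.

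\begin{cor}
If in addition $K$ has no cusps, inflection points or antipodal pairs, then
$$N_1-N_2=4(T_1-C_1)=4(T_2+C_2).$$
\end{cor}

Finally, central projection carries a small copy of a plane curve to a curve of diameter less than $\pi/2$ in $\RP$, and carries lines to geodesics. Such a curve has no antipodal pairs, so Theorem~\ref{main} gives the formula of Fabricius-Bjerre with which we began.

\end{document}
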